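\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{fact}[thrm]{Fact}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thrm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title[A Short Proof of Matsuda's Conjecture]{A Short Proof of Matsuda's Conjecture on F-Pure Binomial Edge Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
K.\ Matsuda conjectured that a binomial edge ideal in characteristic two defines an F-pure ring exactly when its graph is weakly closed. LaClair and McCullough recently proved this by working through Gallai's list of forbidden induced subgraphs with the help of a computer. They also showed that an asteroidal triple rules out F-purity in every positive characteristic.

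We give short, elementary proofs of both theorems. In characteristic two, a graded Frobenius splitting sends $x_iy_ix_jy_j$ to either $x_iy_j$ or $x_jy_i$ whenever $i$ and $j$ are nonadjacent vertices of a connected graph. This choice orients the complement of the graph, and the orientation leads to a weakly closed labeling. The proofs use no forbidden subgraphs, primary decompositions, colon ideals, or machine computations.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a ring of prime characteristic $p$. One calls $A$ F-pure when the Frobenius map $a \mapsto a^p$ is a pure ring homomorphism. The notion is due to Hochster and Roberts, who used it to study local cohomology \cite{HR76}. Fedder's criterion \cite{Fed83} decides it for any one graded ring by means of a colon ideal. For a family of rings built from combinatorial data, one would rather read the answer off the data. This paper concerns the rings defined by binomial edge ideals.

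Fix a field $\kk$ and a finite simple graph $G$ with vertex set $[n] := \{1,\ldots,n\}$. Put $R := \kk[x_1,\ldots,x_n,y_1,\ldots,y_n]$ and $f_{i,j} := x_iy_j - x_jy_i$. The binomial edge ideal of $G$, introduced by Herzog, Hibi, Hreinsd\'ottir, Kahle, and Rauh \cite{HHHKR10} and by Ohtani \cite{Oht11}, and its quotient ring are
\[
J_G := \left( f_{i,j} \mid \{i,j\} \in E(G) \right), \qquad R_G := R/J_G .
\]

In positive characteristic, Ohtani \cite{Oht13} showed that $R_G$ is F-pure for complete multipartite graphs. Matsuda \cite[Theorem 2.3]{Mat18} extended this to weakly closed graphs (Definition \ref{defn:wc}), and Seccia \cite{Sec23} later recovered his theorem from the theory of Knutson ideals. Matsuda conjectured the converse in characteristic two \cite[Conjecture 2.8]{Mat18}. LaClair and McCullough settled the conjecture in 2026.

\begin{theoremx}[LaClair--McCullough \cite{LM26}]
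\label{thm:A}
Let $G$ be a graph, and let $\kk$ be any field of characteristic two. Then $R_G$ is F-pure if and only if $G$ is weakly closed.
\end{theoremx}

Their proof, the only earlier one known to us, passes to induced subgraphs and invokes Gallai's classification \cite{Gal67} of the minimal graphs that are not weakly closed. Ten sporadic graphs and eight infinite families must then be excluded. Four of the families require a long analysis of the monomials in Fedder's colon ideal, which is completed in Macaulay2 \cite[Sections 6--9]{LM26}.

We give a direct proof. Suppose that $G$ is connected and that $\varphi$ is a graded Frobenius splitting of $R_G$ over $\F_2$. For nonadjacent vertices $i$ and $j$, we show that
\[
\varphi(x_iy_ix_jy_j) = x_iy_j \qquad \text{or} \qquad \varphi(x_iy_ix_jy_j) = x_jy_i .
\]
Write $i \to j$ in the first case. Applying $\varphi$ to one binomial relation shows that $i \to j \to k$ cannot occur when $\{i,k\}$ is an edge of $G$. These two computations (Proposition \ref{prop:orientation}) replace both Gallai's classification and the case analysis. A classical lemma of Ghouila-Houri \cite{GH62} then makes the orientation transitive, and any linear extension is a weakly closed labeling. We include short proofs of that lemma and of Matsuda's implication. The only result on F-purity that we quote is its equivalence with F-splitting for finitely generated $\F_p$-algebras.

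Matsuda also conjectured that, for each graph $G$, the ring $R_G$ is F-pure once $p$ is large enough \cite[Conjecture 2.9]{Mat18}. The second main theorem of LaClair and McCullough disproves this.

\begin{theoremx}[LaClair--McCullough \cite{LM26}]
\label{thm:B}
Let $G$ be a graph with an asteroidal triple, and let $\kk$ be any field of positive characteristic. Then $R_G$ is not F-pure.
\end{theoremx}

Their argument goes through a second list of forbidden subgraphs. Ours works with the triple itself: a splitting would place a nonzero cubic in an ideal generated by quartics.

Section \ref{sec:background} fixes notation, and Section \ref{sec:splittings} contains two lemmas on splittings of $R_G$. We prove Theorem \ref{thm:B} in Section \ref{sec:non_F_pure} and, independently, Theorem \ref{thm:A} in Section \ref{sec:matsuda}. Remarks after the proofs record the corresponding ideas in earlier work.

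\section{Background}
\label{sec:background}

\subsection{F-Pure and F-Split Rings}

A ring homomorphism $A \to B$ is \textbf{pure} if $M \to M \otimes_A B$ is injective for all $A$-modules $M$. This holds, for example, when $A$ is a direct summand of $B$ as an $A$-module. A composite of pure maps is pure, and if a composite $A \to B \to C$ is pure, then so is $A \to B$.

\begin{defn}
Let $A$ be a ring of prime characteristic $p$, with Frobenius map $F : A \to A$. We call $A$ \textbf{F-pure} if $F$ is pure. A \textbf{splitting} of $A$ is an additive map $\varphi : A \to A$ such that
\[
\varphi(1) = 1 \qquad \text{and} \qquad \varphi(a^pb) = a\,\varphi(b) \quad \text{for all } a,b \in A .
\]
\end{defn}

\begin{fact}[{see \cite[Section 5]{HR76}}]
\label{fact:pure_split}
A ring with a splitting is F-pure. A finitely generated $\F_p$-algebra that is F-pure has a splitting.
\end{fact}

\subsection{Binomial Edge Ideals}

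Let $e_0,\ldots,e_n$ be the standard basis of $\Z^{n+1}$. We grade $R$ by
\[
\deg x_i := e_0 + e_i, \qquad \deg y_i := e_i .
\]
Each $f_{i,j}$ is homogeneous of degree $e_0+e_i+e_j$, so $R_G$ inherits the grading. The \textbf{support} of a monomial is the set of vertices $i$ for which $x_i$ or $y_i$ divides it. The support depends only on the degree.

\begin{lem}
\label{lem:monomials}
Let $\mu$ and $\nu$ be monomials of the same degree whose support induces a connected subgraph of $G$. Then $\mu = \nu$ in $R_G$.
\end{lem}

\begin{proof}
Write $\mu$ as a word of length $m$ in the letters $x$ and $y$, with subscripts $v_1,\ldots,v_m$. Since the degrees agree, $\nu$ is obtained by permuting the letters and leaving the subscripts in place. Exchanging the letters in positions $r$ and $s$ preserves the class in $R_G$ whenever $v_r$ and $v_s$ are equal or adjacent. These pairs $\{r,s\}$ form a connected graph on $[m]$, so the corresponding transpositions generate the symmetric group.
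\end{proof}

\section{Splittings of Binomial Edge Ideals}
\label{sec:splittings}

We call a splitting of $R_G$ \textbf{graded} if it maps the component of degree $pd$ into the component of degree $d$ for every $d \in \Z^{n+1}$, and kills all other components. The first lemma is a standard reduction; compare \cite[Lemma 3.1]{LM26}.

\begin{lem}
\label{lem:reduction}
Let $\kk$ have characteristic $p > 0$. Let $A$ be the ring $R_G$ formed over $\F_p$, so that $B := A \otimes_{\F_p} \kk$ is the ring $R_G$ formed over $\kk$. The following are equivalent:
\begin{enumerate}
\item $B$ is F-pure,
\item $A$ has a splitting,
\item $A$ has a graded splitting.
\end{enumerate}
\end{lem}

\begin{proof}
$(1) \Rightarrow (2)$. The composite $A \to B \xrightarrow{F} B$ is pure, and it equals $A \xrightarrow{F} A \to B$. Hence $A$ is F-pure, and Fact \ref{fact:pure_split} applies.

$(2) \Rightarrow (3)$. Let $\psi$ be a splitting. For $b$ homogeneous of degree $pd$, let $\varphi(b)$ be the degree $d$ component of $\psi(b)$, and let $\varphi$ vanish in the remaining degrees. Then $\varphi(1) = 1$. The identity $\varphi(a^pb) = a\,\varphi(b)$ holds for homogeneous $a$ and $b$, and hence for all $a$ and $b$ by additivity.

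$(3) \Rightarrow (1)$. A $\kk^p$-linear projection $\kk \to \kk^p$ followed by the $p$-th root is a splitting $\theta$ of $\kk$. If $\varphi$ is a splitting of $A$, then $\varphi \otimes \theta$ is a splitting of $B$.
\end{proof}

In all that follows we may therefore take $\kk = \F_p$. The second lemma describes what a path in $G$ imposes on a splitting.

\begin{lem}
\label{lem:path}
Let $\varphi$ be a splitting of $R_G$. Given a path in $G$ between distinct vertices $i$ and $j$, let $u$ be the product of the $x_v$ over its interior vertices $v$. Then
\[
u\,\varphi(t f_{i,j}) = 0 \quad \text{for all } t \in R_G .
\]
\end{lem}

\begin{proof}
Lemma \ref{lem:monomials} gives $ux_iy_j = ux_jy_i$, so $uf_{i,j} = 0$. Thus $u\,\varphi(tf_{i,j}) = \varphi(u^ptf_{i,j}) = 0$.
\end{proof}

\section{Asteroidal Triples and Non-F-Purity}
\label{sec:non_F_pure}

In this section the characteristic $p > 0$ is arbitrary.

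\begin{defn}[\cite{LB62}]
An \textbf{asteroidal triple} is a set of three pairwise nonadjacent vertices, each two of which are joined by a path containing neither the third vertex nor any of its neighbors.
\end{defn}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\{1,2,3\}$ be an asteroidal triple, and suppose that $R_G$ is F-pure. By Lemma \ref{lem:reduction}, there is a graded splitting $\varphi$. Let $T \subseteq R_G$ be the sum of the components whose degrees lie in the span of $e_0,e_1,e_2,e_3$. Then $\varphi(T) \subseteq T$. Since the triple contains no edge, $T$ is the polynomial ring $\F_p[x_1,x_2,x_3,y_1,y_2,y_3]$. We claim that
\begin{equation}
\label{eqn:compatible}
\varphi(f_{i,j}T) \subseteq f_{i,j}T \qquad \text{for } 1 \le i < j \le 3 .
\end{equation}

By symmetry it is enough to treat $f_{1,2}$. Choose a path from $1$ to $2$ that avoids $3$ and its neighbors, and let $u$ be as in Lemma \ref{lem:path}. Consider the substitution that fixes the variables of $T$, sends $(x_v,y_v)$ to $(x_1,y_1)$ for each interior vertex $v$ of the path, and sends all other variables to zero. No edge joins $3$ to the path, so every generator of $J_G$ goes to $0$ or $\pm f_{1,2}$. We obtain a homomorphism from $R_G$ to the domain $T/(f_{1,2})$ which is the quotient map on $T$. It sends $u$ to a power of $x_1$, which is nonzero. By Lemma \ref{lem:path} it therefore kills $\varphi(f_{1,2}T)$, and \eqref{eqn:compatible} follows.

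Now let $g := x_1f_{2,3} = x_2f_{1,3} - x_3f_{1,2}$. Then
\[
g = \varphi(g^p) = \varphi(g^{p-1}x_2f_{1,3}) - \varphi(g^{p-1}x_3f_{1,2}) .
\]
By \eqref{eqn:compatible}, the first term on the right is divisible by both $f_{2,3}$ and $f_{1,3}$, and the second by both $f_{2,3}$ and $f_{1,2}$. These three quadrics are pairwise coprime in $T$. So the nonzero cubic $g$ lies in the ideal of $T$ generated by the quartics $f_{2,3}f_{1,3}$ and $f_{2,3}f_{1,2}$, which is impossible.
\end{proof}

\begin{rem}
The idea of locating the obstruction in the three minors on the triple comes from \cite[Theorem 4.9]{LM26}, where it is carried out with minimal primes, colon ideals, and Lucas's theorem.
\end{rem}

\section{Matsuda's Weakly Closed Conjecture}
\label{sec:matsuda}

We first reduce being weakly closed to the existence of a certain orientation of the complement $\ol{G}$. We then obtain this orientation from a splitting in characteristic two. Finally, we write down a splitting for every weakly closed graph.

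\subsection{Weakly Closed Graphs and Ghouila-Houri's Lemma}

\begin{defn}[\cite{Mat18}]
\label{defn:wc}
A graph is \textbf{weakly closed} if its vertices can be labeled by $[n]$ so that, whenever $i < k < j$ and $\{i,j\}$ is an edge, $k$ is adjacent to $i$ or to $j$.
\end{defn}

\begin{defn}
An orientation of a graph is \textbf{transitive} if $a \to b \to c$ implies $a \to c$. It is \textbf{pseudo-transitive} if $a \to b \to c$ implies that $a$ and $c$ are adjacent.
\end{defn}

\begin{lem}[Ghouila-Houri \cite{GH62}]
\label{lem:GH}
If $\ol{G}$ has a pseudo-transitive orientation, then it has a transitive one. In that case $G$ is weakly closed.
\end{lem}

\begin{proof}
Throughout this proof, adjacency refers to $\ol{G}$. Choose a pseudo-transitive orientation $D$ with as few directed triangles as possible, and suppose that some vertex $a$ lies on one. Form $D'$ by reversing every arc $b \to c$ for which $a \to b \to c \to a$. The arcs at $a$ are unchanged, and no directed triangle of $D'$ contains $a$.

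We first check that $D'$ is pseudo-transitive. This property says that, whenever $b$ and $b'$ are nonadjacent neighbors of a vertex $c$, the edges $\{b,c\}$ and $\{b',c\}$ both point toward $c$ or both point away from $c$. So we must show that if the first of them is reversed, then so is the second. The set of reversed edges is the same for $D$ and for its opposite, so we may assume that $a \to b \to c \to a$ and $b' \to c$ in $D$. From $b' \to c \to a$ we see that $b'$ is adjacent to $a$. We cannot have $b' \to a \to b$, since $b'$ is not adjacent to $b$. Hence $a \to b' \to c \to a$, and $b' \to c$ is reversed too.

Next, no reversed arc lies on a directed triangle of $D'$. Otherwise $D'$ contains $c \to a \to b$ and $c \to b \to d \to c$ for some vertices $b,c,d$. From $a \to b \to d$ we see that $a$ is adjacent to $d$. Then $a \to d \to c \to a$ or $a \to b \to d \to a$ is a directed triangle of $D'$ containing $a$, which is impossible.

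Thus $D'$ has fewer directed triangles than $D$, contrary to our choice. So $D$ has no directed triangle, and it is therefore transitive.

Label the vertices along a linear extension of the partial order $D$. If $i < k < j$ and both $\{i,k\}$ and $\{k,j\}$ are edges of $\ol{G}$, then $i \to k \to j$, so $\{i,j\}$ is an edge of $\ol{G}$. This says that the labeling is weakly closed for $G$.
\end{proof}

\begin{rem}
Lemma \ref{lem:GH} is known, and we prove it only for completeness. See \cite{FM19} for its history and another proof. The check that $D'$ is pseudo-transitive is a form of the triangle lemma for comparability graphs \cite[Chapter 5]{Gol80}, and the last paragraph is one direction of \cite[Theorem 1.9]{Mat18}.
\end{rem}

\subsection{The Orientation Defined by a Splitting}

The following proposition is the main step.

\begin{prop}
\label{prop:orientation}
If $R_G$ is F-pure in characteristic two, then $\ol{G}$ has a pseudo-transitive orientation.
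\end{prop}

\begin{proof}
By Lemma \ref{lem:reduction}, we may work over $\F_2$ and choose a graded splitting $\varphi$. Let $i$ and $j$ be distinct vertices in one connected component of $G$, with $\{i,j\} \notin E(G)$. The part of $R_G$ in degree $e_0+e_i+e_j$ has basis $x_iy_j,\ x_jy_i$. Hence
\[
\varphi(x_iy_ix_jy_j) = c\,x_iy_j + c'\,x_jy_i
\]
for unique $c,c' \in \F_2$. Apply Lemma \ref{lem:path} to a path from $i$ to $j$, with $t = x_iy_j$. Since $tf_{i,j} = (x_iy_j)^2 - x_iy_ix_jy_j$, we get
\[
u\,(x_iy_j - c\,x_iy_j - c'\,x_jy_i) = 0 .
\]
Setting every variable equal to $1$ kills $J_G$ and gives $c + c' = 1$. So $\varphi(x_iy_ix_jy_j)$ is exactly one of $x_iy_j$ and $x_jy_i$, and we may orient the edge $\{i,j\}$ of $\ol{G}$ by the rule
\[
i \to j \iff \varphi(x_iy_ix_jy_j) = x_iy_j .
\]
To orient the remaining edges of $\ol{G}$, order the connected components of $G$ and direct each such edge from the earlier component to the later one.

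Suppose that $i \to j \to k$ and $\{i,k\} \in E(G)$. Then $i$ and $k$ lie in one component of $G$. So does $j$, since its component cannot come both after and before theirs. The relation $x_ky_i = x_iy_k$ gives
\[
x_k^2 \cdot x_iy_ix_jy_j = x_i^2 \cdot x_jy_jx_ky_k
\]
in $R_G$. Applying $\varphi$, we obtain
\begin{equation}
\label{eqn:forcing}
x_k \cdot x_iy_j = x_i \cdot x_jy_k .
\end{equation}
Set $x_i = x_k = y_j = 1$ and all other variables equal to $0$. This kills $J_G$, because neither $\{i,j\}$ nor $\{j,k\}$ is an edge of $G$. It turns \eqref{eqn:forcing} into $1 = 0$, a contradiction. Hence the orientation is pseudo-transitive.
\end{proof}

\begin{rem}
The two computations above have precursors in \cite[Section 7]{LM26}. The equation $c + c' = 1$ corresponds to the parity statement \cite[Lemma 7.3]{LM26}, and \eqref{eqn:forcing} corresponds to the cycling lemma \cite[Lemma 7.2]{LM26}. There, these are relations among coefficients in the colon ideals of particular minimal primes, and they are applied one family of graphs at a time. What we add is that such relations hold in every graph and define an orientation of its complement.
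\end{rem}

\subsection{The Splitting Defined by a Labeling}

The remaining implication is Matsuda's theorem. It too follows quickly from Lemma \ref{lem:monomials}.

\begin{thrm}[{\cite[Theorem 2.3]{Mat18}}]
\label{thm:matsuda}
If $G$ is weakly closed, then $R_G$ is F-pure in every characteristic $p > 0$.
\end{thrm}

\begin{proof}
Fix a weakly closed labeling. We define an $\F_p$-linear map $\varphi : R \to R$ on monomials $\mu$. If $\deg \mu \notin p\Z^{n+1}$, put $\varphi(\mu) := 0$. If $\deg \mu = pd$ with $d = (d_0,\ldots,d_n)$, let $s_k$ be the total degree of $\mu$ in $x_1,\ldots,x_k$, with $s_0 = 0$, and put
\[
\varphi(\mu) := \prod_{k=1}^{n} x_k^{r_k}\,y_k^{d_k-r_k}, \qquad \text{where } r_k := \left\lfloor \frac{s_k}{p} \right\rfloor - \left\lfloor \frac{s_{k-1}}{p} \right\rfloor .
\]
Since $0 \le s_k - s_{k-1} \le pd_k$ and $s_n = pd_0$, this is a monomial of degree $d$. The formula gives $\varphi(1) = 1$, $\varphi(x_k^p\mu) = x_k\varphi(\mu)$, and $\varphi(y_k^p\mu) = y_k\varphi(\mu)$. Hence $\varphi$ is a splitting of $R$. By Lemma \ref{lem:reduction}, it suffices to show that $\varphi(J_G) \subseteq J_G$.

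Let $\{i,j\}$ be an edge with $i < j$, and let $\mu$ be a monomial. We must show that $\varphi(\mu x_iy_j)$ and $\varphi(\mu x_jy_i)$ agree in $R_G$. The monomials $\mu x_iy_j$ and $\mu x_jy_i$ have the same degree, which we may assume is of the form $pd$. They also have the same $s_k$ for $k < i$ and for $k \ge j$. Therefore
\[
\varphi(\mu x_iy_j) = \nu\alpha \qquad \text{and} \qquad \varphi(\mu x_jy_i) = \nu\beta
\]
for monomials $\nu,\alpha,\beta$, where $\alpha$ and $\beta$ have the same degree and have support
\[
\{ k \mid i \le k \le j \text{ and } d_k > 0 \} .
\]
This set contains $i$ and $j$, and each of its other elements is adjacent to $i$ or $j$. So it induces a connected subgraph, and $\alpha = \beta$ in $R_G$ by Lemma \ref{lem:monomials}.
\end{proof}

\begin{rem}
The map $\varphi$ is the splitting attached to the element $(y_1f_{1,2}\cdots f_{n-1,n}x_n)^{p-1}$, written out on monomials. That element is the one used by Matsuda \cite{Mat18}, following Ohtani \cite{Oht13}, and by Seccia \cite{Sec23}. Only the verification is different here.
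\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $R_G$ is F-pure in characteristic two, then $G$ is weakly closed by Proposition \ref{prop:orientation} and Lemma \ref{lem:GH}. The converse is the case $p = 2$ of Theorem \ref{thm:matsuda}.
\end{proof}

\end{document}
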